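\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Hitting probability of a distant point for the voter model]
{Hitting probability of a distant point for the voter model:
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Merle's theorem on the probability that the voter
model on $\Z^d$, started from a single $1$, ever reaches a distant site:
exact asymptotics for $d=2,3$, and bounds of matching order for $d\ge5$.
The proof uses a correlation inequality, two independent random walks and
the maximum principle. No scaling limit is needed. The same argument gives
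the exact asymptotics for $d=4$, where the upper bound was left as a
conjecture.
\end{abstract}

\maketitle

\section{Introduction, notation and statement of result}

In the voter model, introduced in \cite{CS} and \cite{HL}, the sites of a
lattice repeatedly copy each other's opinions. An opinion held initially by
a single site eventually disappears. Bramson and Griffeath \cite{BG} found
the probability that it survives for a long time, and Bramson, Cox and
Le Gall \cite{BCLG}, building on \cite{CDP}, showed that it then spreads
like super-Brownian motion. Merle \cite{M} estimated the probability that it
ever reaches a prescribed distant site. The purpose of this work is to
obtain these estimates directly on the lattice.

Let us fix the model. Let $d\ge2$, and let $p$ be an irreducible transition
kernel on $\Z^d$ such that
\begin{itemize}
\item $p(x,y)=p(0,y-x)=p(y,x)$ and $p(0,0)=0$,
\item $\sum_y p(0,y)y^iy^j=\sigma^2\delta_{ij}$, where $0<\sigma^2<\infty$,
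\item $\sum_y p(0,y)e^{b|y|}<\infty$ for some $b>0$.
\end{itemize}
Independently for all pairs $(x,y)$, site $x$ copies the opinion of site $y$
at rate $p(x,y)$. Initially only the origin has opinion $1$. We write
$\xi^0_t$ for the set of sites with opinion $1$ at time $t$, and
$T_z=\inf\{t\ge0: z\in\xi^0_t\}$. For $d\ge3$, let $\beta_d$ be the
probability that the random walk with kernel $p$ never returns to its
starting point. Let $\beta_2=2\pi\sigma^2$.

\begin{theorem}\label{main}
Define
\[
\varphi(z)=
\begin{cases}
\dfrac{4\sigma^2\ln|z|}{\beta_2|z|^2} & \text{if } d=2,\\[3mm]
\dfrac{\sigma^2}{\beta_3|z|^2} & \text{if } d=3,\\[3mm]
\dfrac{\sigma^2}{\beta_4|z|^2\ln|z|} & \text{if } d=4.
\end{cases}
\]
If $2\le d\le4$, then $P(T_z<\infty)\sim\varphi(z)$ as $|z|\to\infty$ in
$\Z^d$. If $d\ge5$, there are positive constants $a_d,b_d$, depending only
on $p$, such that
\[
a_d|z|^{2-d}\le P(T_z<\infty)\le b_d|z|^{2-d}\qquad(z\ne0).
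\]
\end{theorem}

To recover Theorem 1 of \cite{M}, fix $x\in\mathbb{R}^d\setminus\{0\}$, take
for $z$ a lattice point nearest to $cx$, and let $c\to\infty$. Multiplied by
$c^2/(2\ln c)$ if $d=2$, and by $c^2$ if $d=3$, the hitting probability
converges to
\[
\frac{2\sigma^2}{\beta_d}\Big(2-\frac d2\Big)|x|^{-2},
\]
and for $d\ge5$ it is of exact order $c^{2-d}$. For $d=4$, a lower bound of
order $(c^2\ln c)^{-1}$ is proved in \cite{M}, and the matching upper bound
is conjectured there.

One constant needs a comment. The arXiv version of \cite{M} prints
$\beta_2=2\pi$, which is correct only if $\sigma=1$. In that paper $\beta_2$
stands for the constant in the Bramson--Griffeath asymptotics, whose value
is $2\pi\sigma^2$ (see \cite{HP}). Our proof finds this value independently,
in Lemma \ref{walks}.

For $d=2,3$, the proof in \cite{M} starts from the invariance principle of
\cite{BCLG}. Weak convergence does not tell whether a single site is hit.
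The upper bound therefore requires a chaining argument and a proof that the
visited set has no isolated points, and the lower bound requires fine
estimates on the Brownian snake and a second moment computation for
coalescing walks. Holmes and Perkins \cite{HP} have since proved, for finite
range kernels, that the rescaled visited set converges in the Hausdorff
metric; this again does not decide whether a given site is hit. The
analogues of Theorem \ref{main} for branching random walks are due to
Le Gall and Lin \cite{LL} for $d\le3$ and to Zhu \cite{Z1,Z3} for $d\ge4$.
We use none of these results.

Let us describe our approach informally. Consider the set $\eta$ of sites
whose initial opinion is at some time held by the origin, and let
$u(x)=P(x\in\eta)$. If $L$ is the generator of the random walk, then
\[
Lu(x)=\sum_y p(x,y)P(x\in\eta,\ y\in\eta)\qquad(x\ne0).
\]
One expects the right-hand side to be close to $\lambda u(x)^2$, where
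$\lambda$ is the probability that two walks started from neighboring sites
avoid each other for a time $|x|^2$. For $d\le4$, the function $\varphi$
solves $L\varphi=\lambda\varphi^2$ to leading order. By the maximum
principle, we only have to justify the approximation at points where $u$
touches a smooth comparison function, and only in one direction at a time.
At such a point, the comparison function supplies the regularity that we do
not know for $u$. The other ingredient is that both $P(x\in\eta,y\in\eta)$
and $u(x)u(y)-P(x\in\eta,y\in\eta)$ are subharmonic in $(x,y)$, as long as
$x$, $y$ and $0$ are distinct.

Several of these ideas have a history. By time reversal, $\eta$ is the
equilibrium of coalescing random walks with a source at the origin, and
nonrigorous rate equations for such systems appear in \cite{CRL,K}. Van den
Berg and Kesten \cite{BK1,BK2} justified the rate equation for spatially
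homogeneous coalescing walks in $d\ge3$, by means of non-collision
probabilities, correlation inequalities and variance bounds. Lukins, Tribe
and Zaboronski \cite{LTZ} treated $d=2$. These are the works closest to ours
in method. Lemma \ref{neg} below is a version of the known negative
correlation of coalescing walks \cite{A,BK2}. Comparison with sub- and
supersolutions of $\Delta u=u^2$ is classical, and this equation was used
for the hitting probabilities of super-Brownian motion in \cite{DIP}. What
seems to be new is the second subharmonicity property above, and its use at
contact points.

Section 2 contains the correlation inequality and its consequences, together
with two elementary lemmas on random walks. The upper bounds are proved in
Section 3 and the lower bounds in Section 4. The proofs of the two random
walk lemmas are given in Section 5.

\section{Further notation and preliminary results}

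The letter $C$ denotes positive constants that depend only on $p$ and may
change from line to line. For a bounded function $f$ on $\Z^d$ we set
\[
Lf(x)=\sum_yp(x,y)\big(f(y)-f(x)\big).
\]
On functions of two variables, $\LL$ denotes the sum of $L$ acting on the
first variable and $L$ acting on the second.

\subsection{The opinions that reach the origin}

We use the usual graphical construction \cite{Li}: site $x$ copies site $y$
at the points of a Poisson process of rate $p(x,y)$. Let $\xi^x_t$ be the
set of sites whose opinion at time $t$ descends from that of $x$ at time
$0$. These sets are pairwise disjoint. Put
\[
\eta=\{x: 0\in\xi^x_t\text{ for some }t\ge0\},\qquad
\rho(A)=P(A\subset\eta),\qquad u(x)=\rho(\{x\}).
\]
Note that $0\in\eta$. By translation invariance and symmetry,
$u(x)=P(T_x<\infty)$.

Since $p$ is symmetric, each jump of $|\xi^0_t|$ is $+1$ or $-1$ with equal
probability. Hence $\xi^0$ dies out after finitely many jumps, and visits
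only finitely many sites. Using also irreducibility, we get
\begin{equation}\label{soft}
u>0\ \text{ on }\Z^d,\qquad u(x)\to0\ \text{ as }|x|\to\infty.
\end{equation}

For finite $A$, the family $(\xi^x_t)_{x\in A}$ is a Markov jump process,
which we can restart at any of its jump times. If $\xi^x$ equals $D$ at that
time, then it contains the origin at that time or later if and only if
$D\cap\eta'\ne\emptyset$. Here $\eta'$ is built from the shifted Poisson
processes, so it is a copy of $\eta$ independent of the past.

\begin{lemma}\label{neg}
If $A$ and $A'$ are disjoint finite sets, then
$\rho(A\cup A')\le\rho(A)\rho(A')$.
\end{lemma}

\begin{proof}
Let $(\zeta^x_n)_{x\in A\cup A'}$ be the state of $(\xi^x)_{x\in A\cup A'}$
after $n$ jumps, kept constant after the last jump. Let $M_n$ and $M'_n$ be
the conditional probabilities of $\{A\subset\eta\}$ and $\{A'\subset\eta\}$
given the states up to step $n$. Let $A_n$ be the set of those $x\in A$
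whose opinion has not reached the origin by step $n$. Restarting the
process, we find that for both $k=n$ and $k=n+1$,
\[
M_k=\Pi\big((\zeta^x_k)_{x\in A_n}\big),\quad\text{where}\quad
\Pi\big((D_x)_x\big)=P(D_x\cap\eta\ne\emptyset\text{ for all }x).
\]
For $k=n+1$ we used that $0\in\zeta^x_{n+1}\cap\eta$ if
$x\in A_n\setminus A_{n+1}$. The same formula holds for $M'$, and $\Pi$ is
nondecreasing in each set.

In one jump, a single site leaves at most one of the sets and enters at most
one. If $M$ and $M'$ both change, this site has passed from a set indexed by
$A$ to a set indexed by $A'$, or conversely. In all cases, therefore,
\[
(M_{n+1}-M_n)(M'_{n+1}-M'_n)\le0 .
\]
As $M$ and $M'$ are bounded martingales, $E[M_nM'_n]$ is nonincreasing. It
starts at $\rho(A)\rho(A')$ and converges to $\rho(A\cup A')$.
\end{proof}

We now introduce three functions on $\Z^d\times\Z^d$:
\[
U(x,y)=u(x)u(y),\qquad v(x,y)=\rho(\{x,y\})\mathbf 1_{\{x\ne y\}},\qquad
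w=U-v .
\]
By Lemma \ref{neg}, we have $0\le v\le U$ and $0\le w\le U$. The next lemma
contains all that we need to know about the voter model, apart from these
bounds and \eqref{soft}.

\begin{lemma}\label{key}
\begin{enumerate}
\item[(a)] If $x\ne0$, then $Lu(x)=\sum_yp(x,y)v(x,y)\ge0$. If moreover
$u(x)\le1/2$, then $Lu(x)\le2u(x)^2$.
\item[(b)] If $x$, $y$, $0$ are distinct, then $\LL v(x,y)\ge0$ and
$\LL w(x,y)\ge0$.
\item[(c)] For every finite set $B$, we have
$\sum_{x,y\in B}w(x,y)\le\sum_{x\in B}u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a finite set not containing $0$, and consider the first jump of
$(\xi^x)_{x\in A}$. Each $x\in A$ loses its opinion at rate $1$, after which
$A\subset\eta$ is impossible. Each $z\notin A$ copies $x\in A$ at rate
$p(x,z)$, after which the conditional probability of $A\subset\eta$ is
\[
P\big(A\setminus\{x\}\subset\eta,\ \{x,z\}\cap\eta\ne\emptyset\big)
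=\rho(A)+\rho\big((A\setminus\{x\})\cup\{z\}\big)-\rho(A\cup\{z\}).
\]
It follows that
\begin{equation}\label{first}
|A|\rho(A)=\sum_{x\in A}\sum_{z\notin A}p(x,z)
\Big[\rho\big((A\setminus\{x\})\cup\{z\}\big)-\rho(A\cup\{z\})\Big].
\end{equation}
For $A=\{x\}$ this is the identity in (a). Since $v\le U$, it gives
$Lu\le u(u+Lu)$ at $x$, and the rest of (a) follows.

For $A=\{x,y\}$, since $v$ vanishes on the diagonal, \eqref{first} reads
\[
\LL v(x,y)=\sum_{z\ne x,y}\big(p(x,z)+p(y,z)\big)\rho(\{x,y,z\})\ge0 .
\]
By Lemma \ref{neg}, $\rho(\{x,y,z\})$ is at most $v(x,z)u(y)$ and at most
$u(x)v(y,z)$. Thus, by (a),
\[
\LL v(x,y)\le u(y)Lu(x)+u(x)Lu(y)=\LL U(x,y),
\]
which proves (b). Finally, the right-hand side of (c) minus its left-hand
side is the variance of $|\eta\cap B|$.
\end{proof}

\subsection{Two random walks with jump kernel $p$}

Let $q_s(y)$ be the probability that the rate $1$ random walk with kernel
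$p$ moves from $0$ to $y$ in time $s$. The Fourier inversion formula and the
local limit theorem (see \cite{Sp}) give
\begin{equation}\label{llt}
\sup_yq_s(y)=q_s(0)\sim(2\pi\sigma^2s)^{-d/2}\qquad\text{as }s\to\infty.
\end{equation}

Fix $x\in\Z^d$ and write $r=|x|$. Under $\PP$, let $Z=(X,Y)$ be a pair of
independent such walks, where $X_0=x$ and $Y_0$ has law $p(x,\cdot)$. The
generator of $Z$ is $\LL$. Let $\tau$ be the first time at which $X$ and $Y$
meet, and set
\[
\gamma(s)=\PP(\tau>s),\qquad\lambda_r=\gamma(r^2).
\]
The function $\gamma$ does not depend on $x$. For $r$ large and
$\eps\in[(\ln r)^{-2},1/2]$, we stop the walks as follows:
\begin{equation}\label{stop}
\begin{gathered}
B=\{y\in\Z^d:|y-x|\le\eps r\},\qquad t=\eps^3r^2,\\
\theta=\inf\{s\ge0:Z_s\notin B^2\},\qquad S=\tau\wedge\theta\wedge t .
\end{gathered}
\end{equation}
Before time $S$, the points $X_s$, $Y_s$ and $0$ are distinct. Lemma
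\ref{key} (a), (b) and Dynkin's formula therefore yield
\begin{equation}\label{sub}
Lu(x)=\EE v(Z_0)\le\EE v(Z_S),\qquad\EE w(Z_0)\le\EE w(Z_S).
\end{equation}
We also note that
\begin{equation}\label{U0}
\EE U(Z_0)=u(x)\big(u(x)+Lu(x)\big).
\end{equation}

\begin{lemma}\label{walks}
As $s\to\infty$, we have $\gamma(s)\to\beta_d>0$ if $d\ge3$, and
$\gamma(s)\sim\beta_2/\ln s$ if $d=2$. Moreover, for $r$ large and uniformly
in $\eps\in[(\ln r)^{-2},1/2]$,
\[
\gamma(t)\sim\gamma(t/2)\sim\lambda_r,\qquad
1+\EE S\le Ct\lambda_r,\qquad
\PP(\theta\le\tau\wedge t)\le C\eps\lambda_r .
\]
\end{lemma}

We postpone the proof to Section 5.

\subsection{Comparison functions}

To avoid singularities, we replace $|x|$ by $|x|\vee100$ in the definition
of $\varphi$ and in the definitions below. For $d\le4$, $a>0$ and $K\ge1$,
let
\[
\ell(x)=\ln\ln|x|,\qquad
\psi^{\pm}_K(x)=a\,\varphi(x)\Big(1+\frac K{\ell(x)}\Big)^{\pm1}.
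\]
For fixed $K$, both functions are equivalent to $a\varphi$ at infinity. As
$K\to\infty$, we have $\psi^+_K\to\infty$ and $\psi^-_K\to0$ pointwise. For
$d\ge5$, let
\[
h_\pm(x)=|x|^{2-d}\pm|x|^{3/2-d}.
\]

\begin{lemma}\label{barrier}
Let $r=|x|\to\infty$.
\begin{enumerate}
\item[(a)] Suppose $d\le4$, and let $\psi=\psi^\pm_K$. Uniformly in $a$ and
$K$,
\begin{gather*}
|\psi(y)-\psi(x)|\le C\psi(x)\,|y-x|/r\qquad\text{if }|y-x|\le r/2,\\
L\psi(x)\sim\lambda_r\varphi(x)\psi(x)\le Cr^{-2}\psi(x).
\end{gather*}
\item[(b)] Suppose $d\ge5$. Then $Lh_\pm(x)\sim\pm c_d\,r^{-d-1/2}$ for a
constant $c_d>0$.
\end{enumerate}
\end{lemma}

This is a consequence of Taylor's formula, and is checked in Section 5. The
maximum principle will be used in the following form.

\begin{lemma}\label{contact}
Let $(\psi_K)_{K\in\mathbb N}$ be positive functions on $\Z^d$, each tending
to $0$ at infinity.
\begin{enumerate}
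\item[(a)] Suppose that $\psi_K\to\infty$ pointwise, and that $u\le\psi_K$
holds for no $K$. Then $u-\psi_K$ has a positive maximum at some point
$x_K$, we have $|x_K|\to\infty$, and $Lu(x_K)\le L\psi_K(x_K)$.
\item[(b)] Suppose that $\psi_K\to0$ pointwise, and that $u\ge\psi_K$ holds
for no $K$. Then $\psi_K-u$ has a positive maximum at some point $x_K$, we
have $|x_K|\to\infty$, and $Lu(x_K)\ge L\psi_K(x_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximum is attained because $u-\psi_K$ tends to $0$ at infinity, by
\eqref{soft}. Since $0<u\le1$, the function being maximized is negative on
any given finite set once $K$ is large, so $|x_K|\to\infty$. Finally,
$Lf\le0$ at a point where $f$ is maximal.
\end{proof}

\section{Upper bound}

The upper bounds of Theorem \ref{main} are the following two statements.

\begin{proposition}\label{up5}
If $d\ge5$, then $u\le Kh_-$ for some $K$.
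\end{proposition}

\begin{proposition}\label{up}
If $2\le d\le4$, then $\limsup_{|x|\to\infty}u(x)/\varphi(x)\le1$.
\end{proposition}

\subsection{The case $d\ge5$}

If Proposition \ref{up5} were false, Lemma \ref{contact} (a) would provide
points $x_K\to\infty$ with $Lu(x_K)\le KLh_-(x_K)$. For large $K$, the
left-hand side is nonnegative by Lemma \ref{key} (a), and the right-hand
side is negative by Lemma \ref{barrier} (b). This is a contradiction. \qed

\subsection{Proof of Proposition \ref{up}}

Fix $a>1$. It is enough to show that $u\le\psi^+_K$ for some $K$. Suppose
not, and let $x=x_K$ be given by Lemma \ref{contact} (a). All asymptotic
statements below refer to $K\to\infty$, so that $r=|x|\to\infty$. Write
\[
\psi=\psi^+_K,\qquad m=u(x),\qquad f=\psi+m-\psi(x).
\]
Then $u\le f$ everywhere, and $f(x)=m>\psi(x)\ge a\varphi(x)$. By Lemma
\ref{barrier} (a),
\begin{equation}\label{up1}
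Lu(x)\le L\psi(x)\le\big(a^{-1}+o(1)\big)\lambda_rm^2 .
\end{equation}
Fix a small $\eps>0$. We are going to prove that
\begin{equation}\label{up2}
Lu(x)\ge\big(1-C\eps-o(1)\big)\lambda_rm^2 ,
\end{equation}
which contradicts \eqref{up1} if $\eps$ is small enough.

We use the notation \eqref{stop}. Let $F(y,z)=f(y)f(z)$, so that
$F\ge U\ge w$ everywhere. By Lemma \ref{barrier} (a),
\begin{equation}\label{onB}
|f-m|\le C\eps m\quad\text{and}\quad Lf\le Cr^{-2}m\qquad\text{on }B.
\end{equation}
Hence $\LL F\le Cr^{-2}m^2$ on $B^2$. Since $\EE F(Z_0)=m(m+Lf(x))$,
Dynkin's formula and Lemma \ref{walks} give
\[
\EE F(Z_S)\le m^2+Cr^{-2}m^2(1+\EE S)\le m^2+C\eps^3\lambda_rm^2 .
\]
By \eqref{sub}, \eqref{U0} and $Lu(x)\ge0$, it follows that
\begin{align*}
Lu(x)=\EE U(Z_0)-\EE w(Z_0)&\ge m^2-\EE w(Z_S)\\
&\ge\EE(F-w)(Z_S)-C\eps^3\lambda_rm^2 .
\end{align*}
As $F-w\ge0$, we may restrict the last expectation to the event
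$G=\{\tau\wedge\theta>t\}$, on which $S=t$ and $Z_t\in B^2$. We obtain
\begin{equation}\label{up3}
Lu(x)\ge\EE[F(Z_t);G]-\EE[w(Z_t);G]-C\eps^3\lambda_rm^2 .
\end{equation}

Let us estimate the two expectations. We have
$\PP(G)\ge\gamma(t)-\PP(\theta\le\tau\wedge t)$. Thus Lemma \ref{walks} and
\eqref{onB} give
\[
\EE[F(Z_t);G]\ge\big(1-C\eps-o(1)\big)\lambda_rm^2 .
\]
Next, $G\subset\{\tau>t/2,\ Z_t\in B^2\}$. Apply the Markov property at time
$t/2$ and \eqref{llt}, then Lemma \ref{key} (c) and the bound
$u\le f\le Cm$ on $B$. This gives
\[
\EE[w(Z_t);G]\le\gamma(t/2)\,Ct^{-d}\sum_{y,z\in B}w(y,z)
\le C\lambda_rt^{-d}(\eps r)^dm=C\eps^{-2d}r^{-d}\lambda_rm .
\]
The right-hand side is $o(\lambda_rm^2)$, because $m\ge\varphi(x)$ and
$r^d\varphi(x)\to\infty$ for each of $d=2,3,4$. Inserting both estimates in
\eqref{up3} proves \eqref{up2}, and hence Proposition \ref{up}. \qed

\section{Lower bound}

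The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{low}
\begin{enumerate}
\item[(a)] If $d\ge5$, then $u\ge h_+/K$ for some $K$.
\item[(b)] If $2\le d\le4$, then
$\liminf_{|x|\to\infty}u(x)/\varphi(x)\ge1$.
\end{enumerate}
\end{proposition}

\subsection{The case $d\ge5$}

If (a) were false, Lemma \ref{contact} (b) would provide points
$x=x_K\to\infty$ with $u(x)<h_+(x)/K$ and $Lu(x)\ge Lh_+(x)/K$. By Lemma
\ref{key} (a), for large $K$,
\[
Lh_+(x)\le2Ku(x)^2\le2h_+(x)^2\le C|x|^{4-2d}.
\]
Since $2d-4>d+1/2$, this contradicts Lemma \ref{barrier} (b). \qed

\subsection{Proof of the sharp lower bound, $2\le d\le4$}

Fix $a\in(0,1)$. It is enough to show that $u\ge\psi^-_K$ for some $K$.
Suppose not, let $x=x_K$ be given by Lemma \ref{contact} (b), and write
$\psi=\psi^-_K$ and $m=u(x)$. Then $m<\psi(x)\le a\varphi(x)$. As
$K\to\infty$, Lemma \ref{barrier} (a) gives
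\begin{equation}\label{low1}
Lu(x)\ge L\psi(x)\ge\big(a^{-1}-o(1)\big)\lambda_r\psi(x)^2 .
\end{equation}
We will reach a contradiction by proving that
\begin{equation}\label{low2}
Lu(x)\le\big(1+o(1)\big)\lambda_r\psi(x)^2 .
\end{equation}
This time we use \eqref{stop} with $\eps=(\ln r)^{-2}$, so that
$\eps=o(\lambda_r)$.

By Proposition \ref{up}, we have $u\le Cr^{-2}\ln r$ on $B$. Lemma
\ref{key} (a) then shows that $Lu\le\kappa u$ on $B$, where
$\kappa=Cr^{-2}\ln r$, and so $\LL U\le2\kappa U$ on $B^2$. Therefore
$e^{-2\kappa s}U(Z_s)$, stopped at time $S$, is a supermartingale. Both
$\kappa$ and $\kappa t=C\eps^3\ln r$ are at most $C\eps$. Using \eqref{U0},
we get
\begin{equation}\label{low3}
\EE U(Z_S)\le e^{2\kappa t}(1+\kappa)m^2\le(1+C\eps)m^2 .
\end{equation}

Consider now the event $H=\{\tau\le t,\ \tau<\theta\}$. By Lemma
\ref{walks},
\[
1-\PP(H)\le\gamma(t)+\PP(\theta\le\tau\wedge t)\le\gamma(t)+C\eps .
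\]
On $H$ we have $X_S=Y_S\in B$, and in particular $v(Z_S)=0$. Since $\psi-u$
is maximal at $x$, Lemma \ref{barrier} (a) shows that for $y\in B$,
\[
u(y)\ge m+\psi(y)-\psi(x)\ge m-C\eps\psi(x).
\]
Consequently, on $H$,
\[
U(Z_S)=u(X_S)^2\ge m^2+2m\big(u(X_S)-m\big)\ge m^2-C\eps\psi(x)^2 .
\]
Combining these facts with \eqref{sub}, \eqref{low3} and $v\le U$, we find
\begin{align*}
Lu(x)\le\EE v(Z_S)&\le\EE U(Z_S)-\EE[U(Z_S);H]\\
&\le m^2\big(1-\PP(H)\big)+C\eps\psi(x)^2
\le\big(\gamma(t)+C\eps\big)\psi(x)^2 .
\end{align*}
Since $\gamma(t)\sim\lambda_r$ and $\eps=o(\lambda_r)$, this is
\eqref{low2}. Proposition \ref{low} is proved. \qed

\section{Results on random walks}

It remains to prove Lemmas \ref{walks} and \ref{barrier}, which do not
involve the voter model.

\subsection{Proof of Lemma \ref{walks}}

The difference $Y-X$ is a rate $2$ walk with kernel $p$, whose starting
point has law $p(0,\cdot)$. For $d\ge3$ this walk is transient, and
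$\gamma(s)\to\beta_d>0$. For $d=2$ we recall the classical argument of
Dvoretzky and Erd\H os \cite{DE}. Decomposing the path of a rate $2$ walk
started from $0$ at its last visit to $0$ before time $s$, we get
\[
1=q_{2s}(0)+2\int_0^sq_{2s'}(0)\,\gamma(s-s')\,ds' .
\]
Let $g(s)=2\int_0^sq_{2s'}(0)\,ds'$. By \eqref{llt},
$g(s)\sim(2\pi\sigma^2)^{-1}\ln s$. Since $\gamma$ is nonincreasing, the
identity gives $g(s)\gamma(s)\le1$, and in particular $\gamma(s)\to0$. The
same identity at time $2s$, with the integral split at $s$, gives
\[
1\le q_{4s}(0)+g(s)\gamma(s)+\frac Cs\int_0^s\gamma(s')\,ds'
=g(s)\gamma(s)+o(1).
\]
Hence $\gamma(s)\sim2\pi\sigma^2/\ln s$.

Since $r^2(\ln r)^{-6}\le t\le r^2$, it follows in all dimensions that
$\gamma(t)\sim\gamma(t/2)\sim\lambda_r$, that $t\lambda_r\to\infty$, and
that
\[
\EE S\le\int_0^t\gamma(s)\,ds\sim t\lambda_r .
\]
Finally, $|X_s-x|^2+|Y_s-x|^2-2d\sigma^2s$ is a martingale with mean
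$d\sigma^2$. On $\{\theta\le\tau\wedge t\}$, one of the points $X_S,Y_S$ is
outside $B$. Optional stopping gives
\[
(\eps r)^2\,\PP(\theta\le\tau\wedge t)\le d\sigma^2(1+2\EE S)
\le C\eps^3r^2\lambda_r ,
\]
which is the last assertion. \qed

\subsection{Proof of Lemma \ref{barrier}}

Let $f$ be a positive function on $\mathbb R^d$, and let $r=|x|$ be large.
Suppose that $\sup f\le Cr^{d+1}f(x)$, and that for $k\le3$ the derivatives
of $f$ of order $k$ are bounded by $Cr^{-k}f(x)$ on the ball of radius $r/2$
around $x$. Then
\begin{equation}\label{taylor}
Lf(x)=\frac{\sigma^2}2\Delta f(x)+O\big(r^{-3}f(x)\big).
\end{equation}
Indeed, Taylor's formula applies to jumps of length at most $r/2$. Longer
jumps make a negligible contribution, both to $Lf(x)$ and to the moments of
$p$, since $p$ has an exponential moment.

The functions $h_\pm$ satisfy these assumptions, and
$\Delta h_\pm(x)=\pm\frac12(d-\frac32)r^{-d-1/2}$. This proves (b).

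Let us turn to (a). Since $\ell\ge1$, we have
$(1+K)/\ell\le1+K/\ell\le1+K$. As $\varphi\ell$ is bounded, this gives
\[
\sup\psi\le C\psi(x)\ell(x)/\varphi(x)\le Cr^3\psi(x).
\]
For $r>100$ we can write $\psi(x)=r^{-2}e^{\Phi(\ln r)}$, where
\[
\Phi(s)=\mathrm{const}+(3-d)\ln s\pm\big(\ln(K+\ln s)-\ln\ln s\big).
\]
Uniformly in $a$ and $K$,
\[
\Phi'(s)=\frac{3-d}s+O\Big(\frac1{s\ln s}\Big),\qquad
|\Phi''(s)|+|\Phi'''(s)|=O(s^{-2}).
\]
The required bounds on the derivatives of $\psi$ follow, and with them the
first assertion of (a). Moreover,
\[
\Delta\psi(x)=r^{-2}\psi(x)\,
\big[8-2d+(d-6)\Phi'+(\Phi')^2+\Phi''\big](\ln r).
\]
The bracket is equivalent to $4$ if $d=2$, to $2$ if $d=3$, and to $2/\ln r$
if $d=4$. By \eqref{taylor}, $L\psi(x)/\psi(x)$ is therefore equivalent to
\[
\frac{2\sigma^2}{r^2},\qquad\frac{\sigma^2}{r^2},\qquad
\frac{\sigma^2}{r^2\ln r},
\]
respectively. By Lemma \ref{walks}, $\lambda_r\sim\beta_2/(2\ln r)$ if $d=2$
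and $\lambda_r\to\beta_d$ if $d\ge3$. So in each case this quantity is
equivalent to $\lambda_r\varphi(x)$, and it is at most $Cr^{-2}$. \qed

\end{document}
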